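\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title[Multicanonical systems of quasi-elliptic surfaces]
{A short proof of the Katsura--Saito theorem \\
on quasi-elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura and Saito proved that, in characteristic 2, the system
$\vert mK_S\vert$ gives the fibration of every quasi-elliptic surface $S$
of Kodaira dimension 1 as soon as $m \geq 6$, and that this bound is sharp.
We give a short proof of their theorem. Sharpness is shown by the surface
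$v^2 = xt^4 + t + y$ over the elliptic curve $y^2 + y = x^3$, whose canonical
divisor can be read off from a change of variables.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a nonsingular projective surface of Kodaira dimension 1 over an
algebraically closed field $k$ of characteristic $p \geq 0$, and let
$\varphi : S \longrightarrow B$ be its fibration in curves of arithmetic
genus 1. We say that $\vert mK_S\vert$ \emph{gives the fibration} if the
associated rational map $\Phi_{\vert mK_S\vert}$ is $\varphi$ followed by
a closed embedding of $B$. For a fixed $S$ this holds for all large $m$.
The problem of finding a uniform bound goes back to Iitaka \cite{I}.

\begin{question}
For a given class of such surfaces, what is the least integer $M$ such that
$\vert mK_S\vert$ gives the fibration for all $m \geq M$ and all $S$ in the class?
\end{question}

Iitaka found $M = 86$ for complex analytic elliptic surfaces. For algebraic
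elliptic surfaces, the answer is $M = 14$ if $p \neq 2$ and $M = 12$ if $p = 2$,
by Katsura and Ueno \cite{KU} and Katsura \cite{K}.
Quasi-elliptic surfaces, whose general fiber is a rational curve with one
ordinary cusp, occur only for $p = 2, 3$. Katsura \cite{K2} obtained
$M = 5$ for them when $p = 3$, and the last case was settled as follows.

\begin{theorem}[Katsura and Saito \cite{KS}]\label{intro}
The class of quasi-elliptic surfaces of Kodaira dimension $1$ in
characteristic $2$ has $M = 6$.
\end{theorem}

The purpose of this paper is to simplify the proof of this theorem.
The hard part is to find a surface on which $\vert 5K\vert$ fails; the existence
of such a surface was left open in \cite{K2}. In \cite{KS} it is obtained from
the product of an elliptic curve and ${\bf P}^1$ by four blowing-ups,
a quotient by a rational vector field, and four blowing-downs. It is then
analyzed by means of the theory of Rudakov and Shafarevich and a criterion for
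the image of a curve in the quotient to be singular.
We use instead the surface and the 2-form
$$
   v^2 = xt^4 + t + y, \qquad y^2 + y = x^3, \qquad \omega = dx \wedge dv.
$$
The form $\omega$ has no zeros or poles outside one fiber. A change of
variables exhibits a singular curve in that fiber along which $\omega$ has
a simple zero. Since a singular curve cannot be blown down, this determines
the canonical divisor of the minimal model. No vector field is used and no
blowing-up has to be computed.

Equations of this shape are due to Queen \cite{Q}. For their use in the study
of torsors and multiple fibers, see Dolgachev \cite{D} and Katsura and
Sch\"utt \cite{KSch}. The analogous equations in characteristic 3 were studied
by Lang \cite{L}, and they supply the extremal example of \cite{K2}.
Our base curve is the one used in \cite{KS}.
For the inequality $M \leq 6$ we count degrees on $B$, as in
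\cite{I, KU, KS}. Comparison with the bicanonical divisor reduces the six cases
of \cite{KS} to two, and removes the appeal to a lemma of \cite{KU} on wild fibers.

Section 2 collects the general facts which we need. Section 3 contains the
observation on singular curves, and Section 4 applies it to the surface above.
The proof of Theorem \ref{intro} is completed in Section 5.

\section{Preliminaries}
From now on $p = 2$. Let $\varphi : S \longrightarrow B$ be a quasi-elliptic
surface over a nonsingular projective curve of genus $g$. Contracting a
$(-1)$-curve does not change the multicanonical maps, so we assume that
$\varphi$ is relatively minimal, that is, no fiber contains a $(-1)$-curve.
Besides the adjunction formula and Noether's formula, we use the following
standard results.

\begin{enumerate}
\item[(A)] A projective surface has a projective resolution of singularities
which is an isomorphism over its nonsingular locus. A birational map over $B$
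between two relatively minimal nonsingular projective surfaces, with fibers
of arithmetic genus at least 1, is an isomorphism
(\cite[Sections 8.3 and 9.3]{Liu}).

\item[(B)] The curve of cusps of $\varphi$ has intersection number 2 with
a fiber, so every multiple fiber has multiplicity 2 (\cite[Section 1]{BM3}).

\item[(C)] If $\varphi^{*}P_i = m_iF_i$ are the multiple fibers, then
$K_S \sim \varphi^{*}L + \sum \alpha_iF_i$ with integers $0 \leq \alpha_i < m_i$
and a divisor $L$ on $B$ of degree $2g - 2 + \chi(\calO_S) + \ell$. Here
$\ell \geq 0$ is the length of the torsion of $R^1\varphi_{*}\calO_S$
(\cite[Theorem 2]{BM2}).
\end{enumerate}

By (B), each $\alpha_i$ is 0 or 1. Keeping only the terms with $\alpha_i = 1$,
we get
\begin{equation}\label{canonical}
   K_S \sim \varphi^{*}L + F_1 + \cdots + F_n, \qquad 2F_i = \varphi^{*}P_i,
\end{equation}
with $n \geq 0$ distinct points $P_i$. In particular, $K_S^2 = 0$, and
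$(K_S, C) = 0$ for every curve $C$ in a fiber. For an integer $m \geq 1$,
write $m = 2j + \varepsilon$ with $\varepsilon \in \{0, 1\}$, and put
\begin{equation}\label{Dm}
   D_m = mL + j(P_1 + \cdots + P_n), \qquad \mbox{so that} \quad
   D_m = jD_2 + \varepsilon L.
\end{equation}

\begin{lemma}\label{base}
For any expression of $K_S$ in the form \eqref{canonical}, we have
${\rm H}^0(S, mK_S) \cong {\rm H}^0(B, D_m)$, and
$\Phi_{\vert mK_S\vert} = \Phi_{\vert D_m\vert}\circ \varphi$ when this space
is non-zero. Moreover, $\kappa(S) = 1$ if and only if $\deg D_2 \geq 1$.
\end{lemma}

\begin{proof}
We have $mK_S \sim \varphi^{*}D_m + \varepsilon\sum F_i$. A rational function
on $S$ whose poles lie in fibers is regular on the generic fiber, so it belongs
to $k(B)$. For a divisor $D$ on $B$, the divisor
$\varphi^{*}D + \varepsilon\sum F_i$ is effective if and only if $D$ is,
because $F_i$ is only half of a fiber. This proves the first assertion.
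The second follows from $2K_S \sim \varphi^{*}D_2$.
\end{proof}

The next inequality is due to Lang \cite{L} and Raynaud. We include the
proof given by Katsura \cite[Section 2]{K2}.

\begin{lemma}\label{degree}
We have $\chi(\calO_S) \geq (1 - g)/3$, and hence $\deg L \geq 5(g - 1)/3$.
\end{lemma}

\begin{proof}
The general fiber of $\varphi$ is rational, so the Albanese map of $S$ factors
through $B$, and $b_1(S) = 2\dim {\rm Alb}(S) \leq 2g$. A fiber and an ample
divisor are numerically independent, so $b_2(S) \geq 2$. Since $K_S^2 = 0$,
Noether's formula gives $12\chi(\calO_S) = 2 - 2b_1(S) + b_2(S) \geq 4 - 4g$.
The bound for $\deg L$ now follows from (C).
\end{proof}

\section{Singular curves in fibers}
The following lemma allows us to identify a fiber of the relatively minimal
model from a single affine chart of some other model.

\begin{lemma}\label{survive}
Let $\varphi : S \longrightarrow B$ be a relatively minimal quasi-elliptic
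surface, $W$ a nonsingular quasi-projective surface over $B$, and
$f : W \dashrightarrow S$ a birational map over $B$. Let $G \subset W$ be a
singular integral curve lying over a point $P \in B$. Then $f$ is an
isomorphism at the generic point of $G$, and the proper transform of $G$
is the only component of $\varphi^{-1}(P)$.
\end{lemma}

\begin{proof}
By (A), we can complete $W$ to a nonsingular projective surface $Y$ over $B$,
and $f$ extends to a morphism $Y \longrightarrow S$ which is a composite of
contractions of $(-1)$-curves. A singular curve is not a $(-1)$-curve. Its
image under the contraction of a $(-1)$-curve is again singular, because
the proper transform of a nonsingular curve under a blowing-up is nonsingular.
So the closure of $G$ is never contracted. Hence $f$ is an isomorphism at its
generic point, and its image $G' \subset S$ is singular.

Since $(K_S, G') = 0$, adjunction gives $(G')^2 = 2p_a(G') - 2 \geq 0$.
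A component of a reducible connected fiber has negative self-intersection
number, so $G'$ is the only component.
\end{proof}

\section{An explicit quasi-elliptic surface}
Let $B$ be the elliptic curve $y^2 + y = x^3$, let $O$ be its point at infinity,
and put $B_0 = B \setminus \{O\}$. The functions $x$ and $y$ have poles of order
2 and 3 at $O$. The form $dx$ is regular and nowhere zero on $B$, and
$dy = x^2dx$.

Let $X_0$ be the double cover of $B_0 \times {\bf P}^1$ with the two affine charts
$$
   {\rm (I)}\quad v^2 = xt^4 + t + y, \qquad\qquad
   {\rm (II)}\quad u^2 = x + s^3 + ys^4,
$$
which are glued by $s = 1/t$ and $u = v/t^2$. Put $\omega = dx \wedge dv$.

\begin{lemma}\label{finite}
The surface $X_0$ is nonsingular, and $\omega$ has neither zeros nor poles on it.
Every closed fiber of $X_0 \longrightarrow B_0$ is a rational curve with one
ordinary cusp.
\end{lemma}

\begin{proof}
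Differentiating (I) gives $dt = (t^4 + x^2)dx$. So this chart is nonsingular,
and $dx, dv$ is a basis of its 1-forms. The remaining points are those of (II)
with $s = 0$. Differentiating (II) gives $(1 + x^2s^4)dx = s^2ds$. So near these
points $X_0$ is nonsingular, $ds, du$ is a basis of the 1-forms, and
$$
   \omega = s^{-2}dx \wedge du = (1 + x^2s^4)^{-1}ds \wedge du
$$
is regular and non-zero. Finally, the fiber over $(x_0, y_0)$ has the charts
$$
   (v + \sqrt{x_0}\,t^2 + \sqrt{y_0})^2 = t, \qquad
   (u + \sqrt{x_0} + \sqrt{y_0}\,s^2)^2 = s^3,
$$
so it is an affine line completed by one ordinary cusp.
\end{proof}

Complete $X_0$ to a nonsingular projective surface over $B$, and successively
contract the $(-1)$-curves over $O$. We obtain a relatively minimal
quasi-elliptic surface
$$
   \varphi : X \longrightarrow B \qquad \mbox{with} \quad
   \varphi^{-1}(B_0) = X_0.
$$

To study the fiber over $O$, let $B_1 \subset B$ be the complement of the zeros
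of $x$. It contains $O$, and the functions
$$
   w = y/x^2, \qquad c = 1 + 1/x
$$
are regular on it. The function $w$ has a simple zero at $O$ and no other zero
on $B_1$, and $c(O) = 1$. From $x^3 = y^2 + y$ we get
\begin{equation}\label{identities}
   x + (y/x)^2 = w, \qquad y + w^{-3} = y^{-1}, \qquad
   y^{-1} + w^{-1} = c^2/w.
\end{equation}
Let $W$ be the hypersurface in $B_1 \times {\rm Spec}\, k[a, a^{-1}, z]$
defined by
$$
   {\rm (III)}\quad w = ar^2, \qquad \mbox{where} \quad r = z^2 + a + c^2/a.
$$

\begin{lemma}\label{infinity}
The surface $W$ is nonsingular and birational to $X$ over $B$.
The divisor $r = 0$ on $W$ is a singular integral curve $G$ lying over $O$.
Along $G$, the function $w$ vanishes to order $2$ and the form $\omega$
vanishes to order $1$.
\end{lemma}

\begin{proof}
By \eqref{identities}, the form $dw = dx$ is nowhere zero on $B_1$.
Differentiating (III) gives $dw = r^2da$. So $W$ is nonsingular, and $da, dz$
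is a basis of its 1-forms.

The equation $r = 0$ forces $w = 0$, and hence $c = 1$. So the subscheme $r = 0$
of $W$ is the curve
$$
   G : \ az^2 = (a + 1)^2 \qquad (a \neq 0)
$$
over $O$. It is integral because $a$ is not a square in $k(a)$, and it is
singular at $(a, z) = (1, 0)$. By (III), the fiber of $W$ over $O$ is $2G$.

Now put $T = t + 1/w$ and $V = v + (y/x)t^2$. By \eqref{identities},
equation (I) becomes
$$
   V^2 = wt^4 + t + y = wT^4 + T + c^2/w.
$$
Dividing by $T^2$ and setting
$$
   a = wT^2, \qquad z = V/T, \qquad r = 1/T,
$$
we get $z^2 = a + r + c^2/a$ and $w = ar^2$, which is (III). The inverse
substitution is $T = 1/r$, $V = z/r$. Thus the dense open subset
$W \setminus G$ of $W$ is isomorphic over $B$ to the open subset
$x \neq 0$, $T \neq 0$ of the chart (I).

Finally, $dV - dv = t^2d(y/x)$ is a multiple of $dx$, and
$dr = (1 + c^2/a^2)da$ is a multiple of $da$. Therefore
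$$
   \omega = dw \wedge dV = r^2da \wedge d(z/r) = r\, da \wedge dz,
$$
which vanishes to order 1 along $G$.
\end{proof}

\begin{proposition}\label{example}
The quasi-elliptic surface $X$ has Kodaira dimension $1$, and
$\vert 5K_X\vert$ does not give the fibration.
\end{proposition}

\begin{proof}
By Lemmas \ref{survive} and \ref{infinity}, the only component of
$\varphi^{-1}(O)$ is the proper transform of $G$, which we again call $G$,
and the orders of $w$ and $\omega$ along it are 2 and 1. By Lemma \ref{finite},
$\omega$ has no other zeros or poles. Hence
$$
   \varphi^{*}O = 2G, \qquad K_X \sim G.
$$
We apply Lemma \ref{base} with $L = 0$, $n = 1$ and $P_1 = O$. Since $D_2 = O$,
we have $\kappa(X) = 1$. Since $D_5 = 2O$ and ${\rm H}^0(B, 2O)$ has the basis
$1, x$, the map $\Phi_{\vert 5K_X\vert}$ is $\varphi$ followed by the double cover
$x : B \longrightarrow {\bf P}^1$. This cover is not an embedding, nor even
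birational.
\end{proof}

\begin{remark}
For the divisor $L$ given by (C) on $X$, we have $2\deg L + n = 1$ and
$\deg L = \chi(\calO_X) + \ell$, where $\chi(\calO_X) \geq 0$ by
Lemma \ref{degree}. Hence $\chi(\calO_X) = \ell = 0$, and the unique multiple
fiber $2G$ is tame. So $X$ shares these properties with the surface of \cite{KS}.
We have not determined whether the two surfaces are isomorphic.
\end{remark}

\section{Multicanonical systems}
We can now prove Theorem \ref{intro}, in the following precise form.

\begin{theorem}
Let $\varphi : S \longrightarrow B$ be a quasi-elliptic surface with
$\kappa(S) = 1$ in characteristic $2$. Then $\varphi$ is the only fibration
of $S$ in curves of arithmetic genus $1$, and $\vert mK_S\vert$ gives this
fibration for every $m \geq 6$. The number $6$ cannot be lowered.
\end{theorem}

\begin{proof}
By Lemma \ref{base}, we have $\deg D_2 \geq 1$. A general fiber $F'$ of any
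genus 1 fibration of $S$ satisfies
$(\varphi^{*}D_2, F') = 2(K_S, F') = 0$, so $\varphi$ contracts it.
This proves the uniqueness.

Let $m = 2j + \varepsilon \geq 6$, so that $j \geq 3$. A divisor of degree at
least $2g + 1$ on $B$ is very ample. By Lemma \ref{base}, it is therefore enough
to show that $\deg D_m \geq 2g + 1$. We use \eqref{Dm} and Lemma \ref{degree}.

\smallskip
\noindent
Case (I) $g \geq 2$. Here
$$
   \deg D_m \geq m\deg L \geq 10(g - 1) \geq 2g + 1.
$$

\noindent
Case (II) $g \leq 1$. Since $\deg L$ is an integer, Lemma \ref{degree} gives
$\deg L \geq g - 1$. As $g - 1 \leq 0$, we also have
$\varepsilon \deg L \geq g - 1$. Hence
$$
   \deg D_m = j\deg D_2 + \varepsilon\deg L \geq 3 + (g - 1) \geq 2g + 1.
$$

The last assertion is Proposition \ref{example}.
\end{proof}

\end{document}
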